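\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bz}{\bar{z}}
\newcommand{\bh}{\bar{h}}
\newcommand{\bm}{\bar{m}}
\newcommand{\esh}{e_{\mathrm{sh}}}
\newcommand{\emax}{e_{\max}}
\newcommand{\ds}{\mathfrak{s}}

\title{Non-periodic integration error of lattice rules \\ in terms of the Zaremba index and consequences \\ for rules without random shifts}
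\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
For non-periodic integrands on $[0,1]^d$, rank-$1$ lattice rules are usually combined with a random shift or a periodizing transformation. The standard dimension-independent error bounds in weighted Sobolev spaces depend on these modifications. Kazashi, Kuo, and Sloan asked what can be achieved without them. For summable weights the best known dimension-independent rate, due to Goda, is $n^{-1/4}(\log n)^{1/2}$, where $n$ is the number of nodes. Our main result shows that the plain rules attain every rate of the randomly shifted theory. For arbitrary weights $\gamma_u$ and $\frac12<\lambda\le1$, a component-by-component construction gives a generating vector whose worst-case error is at most $\big(\varphi(n)^{-1}\sum_{u}\gamma_u^\lambda C_\lambda^{|u|}\big)^{1/(2\lambda)}$, simultaneously for all shifts including zero. For the usual families of weights we also prove that, for every generating vector, the error at the worst shift is bounded by a dimension-independent multiple of the shift-averaged error to the power $1-\delta$. Both results rest on the bound $b_\delta^s\rho^{\delta-1}$ for the discrepancy of an $s$-dimensional lattice with Zaremba index $\rho$. Finally, we determine the exact asymptotics of the mean square error of unshifted rules over all generating vectors modulo a prime.
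\end{abstract}

\noindent
{\bf Keywords :} Lattice rule, Weighted Sobolev space, Random shift, Zaremba index, Discrepancy, Dedekind sum.\\
{\bf 2020 Mathematics Subject Classification :} 11F20, 11K38, 41A55, 42A10, 65D30, 65D32.

\section{Introduction}

Cubature formulas of the form
\begin{align}\label{eq:rule}
Q_{\bz}(f):=\frac1n\sum_{k=0}^{n-1} f\Big(\Big\{\frac{k\bz}{n}\Big\}\Big) \quad\approx\quad I(f):=\int_{[0,1]^d}f(x)\dd x
\end{align}
go back to Korobov~\cite{Kor59} and Hlawka~\cite{Hla62}. They are called rank-$1$ lattice rules. The vector $\bz\in\Z^d$ is the generating vector, and the braces denote the fractional part in each coordinate. For periodic integrands their theory is built on two properties, see e.g.~\cite{Nie92,DKS13}.
\begin{enumerate}
\item[(P1)] The exponential $\exp(2\pi\ii\bh\cdot x)$, $\bh\in\Z^d\setminus\{0\}$, is integrated exactly unless $\bh$ belongs to the dual lattice, that is, unless $\bh\cdot\bz\equiv0\pmod n$.
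\item[(P2)] For smooth integrands the error is an absolutely convergent sum over the dual lattice. Averaging this sum over $\bz$ costs only a constant factor per active variable.
\end{enumerate}

\noindent
Property (P2) leads to error bounds that do not depend on $d$, and it is lost for non-periodic integrands. Viewed on the torus, such a function has jumps along the boundary of the cube, and its Fourier coefficients are in general not summable. Truncating each frequency at $n$ restores convergence, but costs a factor $\log n$ per variable. This is harmless in fixed dimension and can be ruinous when $d$ is large. The aim of this paper is to avoid these factors.

\subsection{Weighted Sobolev spaces}

Following Sloan and Wo\'zniakowski~\cite{SW98}, we attach a weight $\gamma_u>0$ to each set $u\subset[d]$ of variables, with $\gamma_\emptyset=1$. Important examples are the product weights $\gamma_u=\prod_{j\in u}\gamma_j$ and the product and order dependent (POD) weights $\gamma_u=(|u|!)^a\prod_{j\in u}\beta_j$, which occur for parametric differential equations~\cite{KSS12}. The weighted unanchored Sobolev space $H_{d,\gamma}$ is the space $H^1_{\rm mix}([0,1]^d)$ with the norm
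\begin{align*}
\|f\|_{d,\gamma}^2:=\sum_{u\subset[d]}\frac1{\gamma_u}\int_{[0,1]^{u}}\Big|\int_{[0,1]^{[d]\setminus u}}\partial^uf(x)\dd x_{[d]\setminus u}\Big|^2\dd x_u \;,\qquad \partial^u:=\prod_{j\in u}\frac{\partial}{\partial x_j}\,.
\end{align*}
For a shift $\Delta\in[0,1)^d$ let $Q_{\bz,\Delta}$ be the equal-weight rule with the nodes $x_k:=\{k\bz/n+\Delta\}$, $0\le k<n$. We consider its worst-case error together with two derived quantities,
\begin{gather*}
e(\bz,\Delta):=\sup_{\|f\|_{d,\gamma}\le1}|Q_{\bz,\Delta}(f)-I(f)| \,,\\
\esh(\bz):=\Big(\int_{[0,1)^d}e(\bz,\Delta)^2\dd\Delta\Big)^{1/2}\;,\qquad \emax(\bz):=\sup_{\Delta\in[0,1)^d}e(\bz,\Delta)\,.
\end{gather*}
The plain rule~\eqref{eq:rule} has the error $e(\bz,0)\le\emax(\bz)$.

\subsection{Random shifts and periodization}

Averaging over $\Delta$ turns the problem into a periodic one, see Sloan, Kuo, and Joe~\cite{SKJ02}. By a result that goes back to Kuo~\cite{Kuo03}, the component-by-component (CBC) construction then gives a vector $\bz$ with
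\begin{align}\label{eq:shifted}
\esh(\bz)\le\Big(\frac1{\varphi(n)}\sum_{\emptyset\ne u\subset[d]}\gamma_u^\lambda\Big(\frac{2\zeta(2\lambda)}{(2\pi^2)^\lambda}\Big)^{|u|}\Big)^{1/(2\lambda)}\qquad\text{for all }\tfrac12<\lambda\le1\,,
\end{align}
see~\cite[Sec.~5]{DKS13} for general weights. For product weights with $\sum_j\gamma_j^\lambda<\infty$ and prime $n$ this is the rate $n^{-1/(2\lambda)}$, uniformly in $d$. The bound says nothing about a prescribed shift. A good shift can be searched for at additional cost, see e.g.~\cite{KKS19}. Alternatively, one can drop the shift and apply the tent transform to the nodes, as shown by Dick, Nuyens, and Pillichshammer~\cite{DNP14} and by Goda, Suzuki, and Yoshiki~\cite{GSY19}. Each of these approaches modifies the rule~\eqref{eq:rule}.

\subsection{Unshifted lattice rules}

Kazashi, Kuo, and Sloan~\cite{KKS18} raised the question of whether a modification is needed at all. They studied the mean of $e(\bz,0)^2$ over all generating vectors modulo a prime $n$. Assuming a number-theoretic conjecture, they obtained the rate $n^{-1/2}$ up to a dimension-independent power of $\log n$. In 2025, Goda~\cite{God25} disproved this conjecture. He established the unconditional rate $n^{-1/4}(\log n)^{1/2}$, uniformly in $d$ for summable product weights, and asked whether it can be improved.

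Higher rates are known at the price of logarithmic factors whose number grows with the dimension. The recent preprint~\cite{Sub26} uses the Zaremba index and the discrepancy to obtain $\mathcal O(n^{-1}(\log n)^d)$ for fixed $d$. The bounds of Joe~\cite{Joe06} and of Sinescu and Joe~\cite{SJ07} for the weighted star discrepancy contain factors $(\log n)^{|u|}$. For product weights satisfying, in our normalization, $\sum_j\gamma_j^{1/2}<\infty$, these factors can be absorbed, and the Koksma--Hlawka inequality gives $n^{-1+\eps}$ uniformly in $d$. This does not cover, for instance, the weights $\gamma_j=j^{-\beta}$ with $1<\beta\le2$, and it gives no analogue of~\eqref{eq:shifted} for general weights.

\subsection{Our contribution}

We show that~\eqref{eq:shifted} remains true without random shifts, up to the value of the constant that is raised to the power $|u|$. This answers the questions from~\cite{KKS18,God25}.

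The basic estimate is proved in \textbf{Section~\ref{sec:index}}. According to \textbf{Theorem~\ref{thm:tensor}}, an $s$-dimensional lattice with Zaremba index $\rho$ integrates indicator functions of boxes, and similar products, with an error of at most
\begin{align*}
b_\delta^{\,s}\,\rho^{\delta-1}\qquad\text{for every }0<\delta<1\,.
\end{align*}
Neither $n$ nor the shift appears here. The reason is that a jump costs little when regularity is measured in $L_1$. An indicator function can be enclosed between trigonometric polynomials of degree below $2^m$ with an $L_1$ error of order $2^{-m}$. We combine these enclosures along a hyperbolic cross on which the rule is exact.

Our main result, \textbf{Theorem~\ref{thm:main}} in \textbf{Section~\ref{sec:main}}, provides for all $n\ge2$, all weights, and $\frac12<\lambda\le1$ a CBC vector with
\begin{align*}
e(\bz,0)\le\emax(\bz)\le\Big(\frac1{\varphi(n)}\sum_{\emptyset\ne u\subset[d]}\gamma_u^\lambda\,C_\lambda^{|u|}\Big)^{1/(2\lambda)}\,.
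\end{align*}
For summable product weights the dimension-independent rate thus rises from $\frac14$ to $\frac12$. For $\gamma_j=j^{-\beta}$ with $1<\beta\le2$ we obtain every rate below $\beta/2$. An application with POD weights is given in \textbf{Subsection~\ref{ssec:appl}}.

In \textbf{Section~\ref{sec:relation}} we turn to generating vectors that were designed for random shifts. For product weights and POD weights with the usual decay, \textbf{Theorem~\ref{thm:transfer}} states that
\begin{align*}
\emax(\bz)\le C\,\esh(\bz)^{1-\delta}\qquad\text{for every generating vector }\bz\,,
\end{align*}
with $C$ independent of $n$ and $d$. Such vectors therefore keep their rate, up to an arbitrarily small loss, at every fixed shift. The inequality is false for $\delta=0$.

The constants in these two theorems are explicit, but much larger than the one in~\eqref{eq:shifted}. In the setting of~\cite{KKS18,God25} we can also find the true constant. This is done in \textbf{Section~\ref{sec:mean}} by a separate argument. By \textbf{Theorem~\ref{thm:mean}}, the mean of $e(\bz,0)^2$ has exact order $1/n$ for $d\ge2$, and it is asymptotically at most twice the mean square worst-case error of $n$ independent random points.

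\subsection{Basic notation}

We put $\N_0:=\N\cup\{0\}$ and $[d]:=\{1,\ldots,d\}$. Integer vectors carry a bar. For such a vector $\bh$ we write $|\bh|_1$ for the sum of the absolute values of its entries, $|\bh|_0$ for the size of its support, and
\[
r(\bh):=\prod_j\max\{1,|h_j|\}\,.
\]
A subscript $u\subset[d]$ selects the coordinates in $u$. The symbol $\chi_A$ stands for the indicator function of a set $A$, while $\varphi$ is Euler's totient function and $\zeta$ the Riemann zeta function. Trigonometric polynomials have period $1$. The first Bernoulli polynomials are $B_1(x)=x-\frac12$ and $B_2(x)=x^2-x+\frac16$. We write $A\lesssim B$ if $A\le cB$ with $c$ independent of $n$, and $A\asymp B$ if also $B\lesssim A$.

Throughout, $n\ge2$ and $\bz\in U_n^d$, where $U_n:=\{z\in[n-1]:\gcd(z,n)=1\}$. The arithmetic mean over all $\bz\in U_n^d$ is denoted by $\E$.

\section{The Zaremba index and products of step functions}\label{sec:index}

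For a non-empty set $u\subset[d]$, the Zaremba index of the corresponding projection of the lattice is
\begin{align*}
\rho_u=\rho_u(\bz):=\min\big\{r(\bh)\,:\,\bh\in\Z^u\setminus\{0\},\ \bh\cdot\bz_u\equiv0\!\!\pmod n\big\}\,.
\end{align*}
Clearly $1\le\rho_u\le n$. The rule $Q_{\bz,\Delta}$ maps $\exp(2\pi\ii\bh\cdot x_u)$ to zero whenever $\bh\cdot\bz_u\not\equiv0\pmod n$. Hence, for every shift,
\begin{align}\label{eq:exact}
Q_{\bz,\Delta}(T)=I(T)
\end{align}
if $T$ is a trigonometric polynomial in $x_u$ all of whose non-zero frequencies satisfy $r(\bh)<\rho_u$. Apart from~\eqref{eq:exact}, the only property of the rule needed for Theorem~\ref{thm:tensor} below is the positivity of its weights.

\subsection{One-sided approximation}

The use of trigonometric majorants and minorants for discrepancy estimates goes back to Erd\H{o}s, Tur\'an, and Selberg, see~\cite{Vaa85}. The following definition records what we need from it.

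\begin{definition}\label{def:adm}
A measurable function $g:[0,1)\to[-1,1]$ is called \emph{admissible} if for every $m\in\N_0$ there are real trigonometric polynomials $T_m$ and $R_m$ of degree at most $2^m-1$ such that
\begin{align*}
|g(x)-T_m(x)|\le R_m(x)\ \text{ for all }x\in[0,1)\;,\qquad \int_0^1T_m=\int_0^1g\;,\qquad\int_0^1R_m=2^{-m}\,.
\end{align*}
\end{definition}

\begin{lemma}\label{lem:adm}
The functions $\chi_{[a,b)}$, $0\le a\le b\le1$, and $\eta_t:=t-\chi_{[0,t)}$, $0\le t\le1$, are admissible.
\end{lemma}
\begin{proof}
With $\psi(x):=\{x\}-\frac12$ we have
\[
\chi_{[a,b)}(x)=b-a+\psi(x-b)-\psi(x-a)\qquad\text{for all }x\in[0,1)\,.
\]
Let $H:=2^m-1$, and take the polynomial $\psi_H$ and the Fej\'er kernel $F_H$ from Vaaler's Theorem~\ref{thm:vaaler}. Then
\[
T_m(x):=b-a+\psi_H(x-b)-\psi_H(x-a)\;,\qquad R_m(x):=2^{-m-1}\big(F_H(x-a)+F_H(x-b)\big)
\]
have the required properties. For $\eta_t$ we take $[a,b)=[0,t)$ and replace $T_m$ by $t-T_m$.
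\end{proof}

\subsection{Integration of tensor products}

For $0<\delta<1$ we put
\begin{align}\label{eq:b}
b_\delta:=1+\frac3{2^\delta-1}\,.
\end{align}
The next proof applies Smolyak's construction~\cite{Smo63} to the polynomials $T_m$. The remainder is written in the telescoping form familiar from the error analysis of that construction, cf.~\cite{WW95}.

\begin{theorem}\label{thm:tensor}
Let $\emptyset\ne u\subset[d]$, $s:=|u|$, and $M:=\lfloor\log_2\rho_u\rfloor$. Let $g(x)=\prod_{j\in u}g_j(x_j)$ with admissible factors $g_j$. Then, for all $\Delta\in[0,1)^d$ and $0<\delta<1$,
\begin{align}\label{eq:tensor}
|Q_{\bz,\Delta}(g)-I(g)|\;\le\;2^{-M}\sum_{l=0}^{s-1}3^l\binom{s}{l+1}\binom Ml\;\le\;b_\delta^{\,s}\,\rho_u^{\delta-1}\,.
\end{align}
\end{theorem}
\begin{proof}
We may assume $u=[s]$ and abbreviate $Q:=Q_{\bz,\Delta}$.

\noindent
{\bf Part (i)\,[}{\it Decomposition}{\bf]:}\:
Let $T_{j,m}$ and $R_{j,m}$ be the polynomials belonging to $g_j$. We set
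\begin{align*}
D_{j,0}&:=T_{j,0}\,, & D_{j,m}&:=T_{j,m}-T_{j,m-1}\quad(m\ge1)\,,\\
S_{j,0}&:=1\,, & S_{j,m}&:=R_{j,m}+R_{j,m-1}\quad(m\ge1)\,.
\end{align*}
Note that $T_{j,0}$ is the constant $\int_0^1g_j\in[-1,1]$. The polynomials $D_{j,m}$ and $S_{j,m}$ have degree at most $2^m-1$, and $|D_{j,m}|\le S_{j,m}$ for all $m\in\N_0$. Moreover,
\begin{align}\label{eq:integrals}
\int_0^1D_{j,m}=0\quad\text{and}\quad\int_0^1S_{j,m}=3\cdot2^{-m}\qquad\text{for }m\ge1\,.
\end{align}
For $0\le i\le s$ let $\Lambda_i:=\{\bm\in\N_0^i:|\bm|_1\le M\}$, where $\Lambda_0$ consists of the empty vector, and define
\begin{align*}
G_i(x):=\sum_{\bm\in\Lambda_i}\ \prod_{j\le i}D_{j,m_j}(x_j)\prod_{i<j\le s}g_j(x_j)\,.
\end{align*}
Then $G_0=g$. Carrying out the summation over $m_i$ in $G_i$, we obtain for $1\le i\le s$
\begin{align}\label{eq:telescope}
G_{i-1}(x)-G_i(x)=\sum_{\bm\in\Lambda_{i-1}}\ \prod_{j<i}D_{j,m_j}(x_j)\cdot\big(g_i-T_{i,M-|\bm|_1}\big)(x_i)\cdot\prod_{i<j\le s}g_j(x_j)\,.
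\end{align}

\noindent
{\bf Part (ii)\,[}{\it Exactness}{\bf]:}\:
Suppose that $\bm\in\Lambda_s$ and that $\bh\ne0$ satisfies $|h_j|\le2^{m_j}-1$ for all $j$. Then $\max\{1,|h_j|\}\le2^{m_j}$, with strict inequality if $h_j\ne0$, and so $r(\bh)<2^M\le\rho_u$. By~\eqref{eq:exact} and~\eqref{eq:integrals}, this gives
\begin{align}\label{eq:mainterm}
Q(G_s)=I(G_s)=\prod_{j\le s}T_{j,0}=I(g)\,.
\end{align}
Since $|g_j|\le1$, formula~\eqref{eq:telescope} yields at every point of $[0,1)^s$
\begin{align*}
|G_{i-1}(x)-G_i(x)|\le V_i(x):=\sum_{\bm\in\Lambda_{i-1}}\ \prod_{j<i}S_{j,m_j}(x_j)\cdot R_{i,M-|\bm|_1}(x_i)\,.
\end{align*}
In each summand of $V_i$ the levels add up to $M$, so~\eqref{eq:exact} applies to $V_i$ as well. As the weights of $Q$ are positive,
\begin{align}\label{eq:remainder}
|Q(G_{i-1}-G_i)|\le Q(V_i)=I(V_i)=2^{-M}N_{i-1}\;,\qquad\text{where }N_i:=\sum_{\bm\in\Lambda_i}3^{|\bm|_0}\,.
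\end{align}
From~\eqref{eq:mainterm} and~\eqref{eq:remainder} we get $|Q(g)-I(g)|\le2^{-M}(N_0+\dots+N_{s-1})$.

\noindent
{\bf Part (iii)\,[}{\it Counting}{\bf]:}\:
The set $\Lambda_i$ contains $\binom il\binom Ml$ vectors with $|\bm|_0=l$, and $\sum_{i<s}\binom il=\binom s{l+1}$. Hence $2^{-M}(N_0+\dots+N_{s-1})$ is the middle term of~\eqref{eq:tensor}. Further, by Rankin's trick,
\begin{align*}
N_i\le\sum_{\bm\in\N_0^i}3^{|\bm|_0}\,2^{\delta(M-|\bm|_1)}=2^{\delta M}\Big(1+3\sum_{m\ge1}2^{-\delta m}\Big)^i=2^{\delta M}b_\delta^{\,i}\,.
\end{align*}
Using $2^M>\rho_u/2$, we conclude that
\begin{gather*}
2^{-M}\sum_{i<s}N_i\le\Big(\frac2{\rho_u}\Big)^{1-\delta}\frac{b_\delta^{\,s}}{b_\delta-1}=\frac{2-2^{1-\delta}}3\,b_\delta^{\,s}\rho_u^{\delta-1}\le b_\delta^{\,s}\rho_u^{\delta-1}\,.\qedhere
\end{gather*}
\end{proof}

\noindent
By Lemma~\ref{lem:adm}, the bounds~\eqref{eq:tensor} hold in particular for the extreme discrepancy $\operatorname{disc}_u(\bz,\Delta)$ of the nodes projected to the coordinates in $u$. In fixed dimension, discrepancy estimates in terms of the Zaremba index are classical, see~\cite[Ch.~5]{Nie92} and Bykovskii's refinement by relative minima~\cite{Byk12}. For our purposes it is essential that the last bound in~\eqref{eq:tensor} is only exponential in $s$ and contains no power of $\log n$.

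\subsection{Worst-case errors}

The space $H_{d,\gamma}$ has the reproducing kernel $\sum_u\gamma_u\prod_{j\in u}K(x_j,y_j)$, where
\begin{align}\label{eq:kernel}
K(x,y):=\tfrac12B_2(|x-y|)+B_1(x)B_1(y)=\tfrac13+\tfrac12(x^2+y^2)-\max\{x,y\}\,.
\end{align}
For $\alpha>1$ and $\emptyset\ne v\subset[d]$, let
\begin{align*}
P_{\alpha,v}(\bz):=\sum_{\substack{\bh\in(\Z\setminus\{0\})^v\\ \bh\cdot\bz_v\equiv0\ (\mathrm{mod}\ n)}}r(\bh)^{-\alpha}\,.
\end{align*}
We use two standard identities, see~\cite[Sec.~4 \& 5]{DKS13}. They read
\begin{gather}
e(\bz,\Delta)^2=\sum_{\emptyset\ne u\subset[d]}\gamma_u\,e_u(\bz,\Delta)^2\quad\text{with}\quad e_u(\bz,\Delta)^2:=\frac1{n^2}\sum_{k,k'=0}^{n-1}\prod_{j\in u}K(x_{k,j},x_{k',j})\,,\label{eq:wce}\\
\esh(\bz)^2=\sum_{\emptyset\ne v\subset[d]}\gamma_v\,(2\pi^2)^{-|v|}P_{2,v}(\bz)\,.\label{eq:wcesh}
\end{gather}
Theorem~\ref{thm:tensor} now gives an upper bound for $\emax(\bz)$ that depends on the dual lattice alone.

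\begin{prop}\label{prop:wce}
For all $\bz\in U_n^d$ and $0<\delta<1$,
\begin{align*}
\emax(\bz)^2\le\sum_{\emptyset\ne u\subset[d]}\gamma_u\,b_\delta^{2|u|}\,\rho_u(\bz)^{-2(1-\delta)}\,.
\end{align*}
\end{prop}
\begin{proof}
For $x,y\in[0,1)$ and the functions $\eta_t$ from Lemma~\ref{lem:adm},
\[
\int_0^1\eta_t(x)\eta_t(y)\dd t=\frac13-\frac{1-x^2}2-\frac{1-y^2}2+1-\max\{x,y\}=K(x,y)\,.
\]
Inserting this into~\eqref{eq:wce}, we find
\[
e_u(\bz,\Delta)^2=\int_{[0,1]^u}\Big|\frac1n\sum_{k=0}^{n-1}\prod_{j\in u}\eta_{t_j}(x_{k,j})\Big|^2\dd t\,.
\]
Each $\eta_{t_j}$ is admissible and has integral zero. By Theorem~\ref{thm:tensor}, the integrand is therefore at most $b_\delta^{2|u|}\rho_u^{-2(1-\delta)}$ for all $t$ and $\Delta$.
\end{proof}

\section{Dimension-independent bounds for all shifts}\label{sec:main}

We first recall the CBC construction for periodic functions, in the form in which it will be used.

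\begin{definition}[{cf.~\cite[Sec.~5]{DKS13}}]\label{def:cbc}
Let $\alpha>1$ and $w_v\ge0$ for $\emptyset\ne v\subset[d]$. We call $\bz\in U_n^d$ a \emph{CBC vector for $(\alpha,w)$} if, successively for $j=1,\ldots,d$, the component $z_j\in U_n$ minimizes
\[
\theta_j(z_j):=\sum_{v\subset[j],\ j\in v}w_v\,P_{\alpha,v}(z_1,\ldots,z_j)
\]
while $z_1,\ldots,z_{j-1}$ are kept fixed.
\end{definition}

\noindent
Given $\frac12<\lambda\le1$, we fix the parameters
\begin{align}\label{eq:param}
\alpha:=\lambda+\frac12\;,\qquad\delta:=\frac12-\frac1{4\lambda}\;,\qquad A_\lambda:=b_\delta^{2\lambda}\;,\qquad C_\lambda:=A_\lambda\big(1+2\zeta(\alpha)\big)\,.
\end{align}
They satisfy $\alpha>1$, $0<\delta\le\frac14$, and $2\lambda(1-\delta)=\alpha$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $d\in\N$, $\frac12<\lambda\le1$, and let the weights $\gamma_u$ be arbitrary. Then
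\begin{align}\label{eq:moment}
\E\big[\emax(\bz)^{2\lambda}\big]\le\frac1{\varphi(n)}\sum_{\emptyset\ne u\subset[d]}\gamma_u^\lambda\,C_\lambda^{|u|}\,.
\end{align}
Further, every CBC vector $\bz$ for $(\alpha,w)$ with
\begin{align}\label{eq:w}
w_v:=\sum_{v\subset u\subset[d]}\gamma_u^\lambda A_\lambda^{|u|}
\end{align}
satisfies
\begin{align}\label{eq:main}
e(\bz,\Delta)\le\Big(\frac1{\varphi(n)}\sum_{\emptyset\ne u\subset[d]}\gamma_u^\lambda\,C_\lambda^{|u|}\Big)^{1/(2\lambda)}\qquad\text{for all }\Delta\in[0,1)^d\,.
\end{align}
\end{theorem}

\noindent
The CBC vector in this theorem depends on $\lambda$. By~\eqref{eq:moment}, a minimizer of $\emax$ satisfies~\eqref{eq:main} for all $\lambda$ at once. We prove the theorem in Subsection~\ref{ssec:proof}, after one auxiliary lemma.

\subsection{Averaging over one component}

The following estimate is the usual averaging step behind CBC constructions. We include the short argument.

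\begin{lemma}\label{lem:avg}
Let $\alpha>1$ and $j\in v\subset[d]$. For any fixed values of the components $z_i$, $i\ne j$,
\[
\frac1{\varphi(n)}\sum_{z_j\in U_n}P_{\alpha,v}(\bz)\le\frac{(2\zeta(\alpha))^{|v|}}{\varphi(n)}\,.
\]
\end{lemma}
\begin{proof}
Fix the entries $h_i\ne0$ for $i\in v\setminus\{j\}$, and put $c:=-\sum_{i\in v\setminus\{j\}}h_iz_i$ and $q:=\gcd(c,n)$. If $h_jz_j\equiv c\pmod n$ for some $z_j\in U_n$, then $\gcd(h_j,n)=q$. For such an $h_j$ the congruence has at most $q$ solutions $z_j$. Therefore
\[
\sum_{z_j\in U_n}\ \sum_{\substack{h_j\ne0\\h_jz_j\equiv c\ (\mathrm{mod}\ n)}}|h_j|^{-\alpha}\le q\sum_{h\ne0}|qh|^{-\alpha}\le2\zeta(\alpha)\,.
\]
The summation over each of the other $|v|-1$ entries contributes a factor $2\zeta(\alpha)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:proof}

As in the proof of~\eqref{eq:shifted}, we use the inequality $(\sum_ia_i)^\lambda\le\sum_ia_i^\lambda$ for $a_i\ge0$. Applied to Proposition~\ref{prop:wce} with $\delta$ from~\eqref{eq:param}, it gives
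\[
\emax(\bz)^{2\lambda}\le\sum_{\emptyset\ne u\subset[d]}\gamma_u^\lambda A_\lambda^{|u|}\,\rho_u(\bz)^{-\alpha}\,.
\]
A vector $\bh$ attaining the minimum in the definition of $\rho_u$ has a non-empty support $v\subset u$ and contributes the term $\rho_u^{-\alpha}$ to $P_{\alpha,v}$. Hence $\rho_u^{-\alpha}\le\sum_{\emptyset\ne v\subset u}P_{\alpha,v}$, and with~\eqref{eq:w} we arrive at
\begin{align}\label{eq:W}
\emax(\bz)^{2\lambda}\le W(\bz):=\sum_{\emptyset\ne v\subset[d]}w_v\,P_{\alpha,v}(\bz)\qquad\text{for all }\bz\in U_n^d\,.
\end{align}
Let us put
\begin{align*}
\Omega:=\frac1{\varphi(n)}\sum_{\emptyset\ne v\subset[d]}w_v(2\zeta(\alpha))^{|v|}=\frac1{\varphi(n)}\sum_{\emptyset\ne u\subset[d]}\gamma_u^\lambda A_\lambda^{|u|}\Big(\big(1+2\zeta(\alpha)\big)^{|u|}-1\Big)\,.
\end{align*}
This number does not exceed the right-hand side of~\eqref{eq:moment}. Lemma~\ref{lem:avg} shows $\E[W]\le\Omega$, which together with~\eqref{eq:W} proves~\eqref{eq:moment}.

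Now let $\bz$ be a CBC vector for $(\alpha,w)$. Since a minimum is at most the average, Lemma~\ref{lem:avg} yields
\[
\theta_j(z_j)\le\frac1{\varphi(n)}\sum_{v\subset[j],\ j\in v}w_v(2\zeta(\alpha))^{|v|}\qquad\text{for }j\in[d]\,.
\]
Each non-empty $v$ occurs here for exactly one $j$, namely its largest element. Thus $W(\bz)=\sum_j\theta_j(z_j)\le\Omega$, and~\eqref{eq:main} follows from~\eqref{eq:W}.
\hfill\qed

\subsection{Applications of Theorem~\ref{thm:main}}\label{ssec:appl}

Let us spell out the result in two common situations. We begin with product weights.

\begin{corollary}\label{cor:product}
Let $\gamma_u=\prod_{j\in u}\gamma_j$ with $\sum_{j\in\N}\gamma_j^\lambda<\infty$ for some $\frac12<\lambda\le1$. Then the CBC vectors from Theorem~\ref{thm:main} satisfy, for all $n\ge2$ and $d\in\N$,
\[
e(\bz,0)\le\emax(\bz)\le\exp\Big(\frac{C_\lambda}{2\lambda}\sum_{j\in\N}\gamma_j^\lambda\Big)\,\varphi(n)^{-1/(2\lambda)}\,.
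\]
\end{corollary}
\begin{proof}
The sum in~\eqref{eq:main} is at most $\prod_j(1+C_\lambda\gamma_j^\lambda)\le\exp(C_\lambda\sum_j\gamma_j^\lambda)$.
\end{proof}

\noindent
In this case the auxiliary weights~\eqref{eq:w} are
\[
w_v=\prod_{j\in[d]}\big(1+A_\lambda\gamma_j^\lambda\big)\cdot\prod_{j\in v}\frac{A_\lambda\gamma_j^\lambda}{1+A_\lambda\gamma_j^\lambda}\,.
\]
The first factor has no influence on the minimization, so we are again dealing with product weights. In particular, the components $z_j$ can be chosen independently of $d$. For prime $n$ the fast algorithm of Nuyens and Cools~\cite{NC06} finds $\bz$ in $\mathcal O(dn\log n)$ operations, once the $n$ values $\sum_{h\ne0}|h|^{-\alpha}\exp(2\pi\ii hk/n)$ have been tabulated.

The second situation concerns the derivative bounds that arise for elliptic equations with affine parameters. Kuo, Schwab, and Sloan~\cite{KSS12} obtained the rate below for the root mean square error of randomly shifted rules.

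\begin{corollary}\label{cor:pod}
Let $\frac23<p<1$, and let $\beta_j>0$ with $\sum_{j\in\N}\beta_j^p<\infty$. There is a constant $C$ such that for all $n\ge2$ and $d\in\N$ some $\bz\in U_n^d$ satisfies
\[
|Q_{\bz}(f)-I(f)|\le C\,\varphi(n)^{-(1/p-1/2)}
\]
for every $f\in H^1_{\rm mix}([0,1]^d)$ with $|\partial^uf|\le|u|!\prod_{j\in u}\beta_j$ for all $u\subset[d]$.
\end{corollary}
\begin{proof}
Put $a_u:=|u|!\prod_{j\in u}\beta_j$, $\gamma_u:=a_u^{2-p}$, and $\lambda:=p/(2-p)\in(\frac12,1)$. Then $\gamma_u^\lambda=a_u^p$, $\|f\|_{d,\gamma}^2\le\sum_ua_u^p$, and $\frac1{2\lambda}=\frac1p-\frac12$. For every $c>0$ we have
\begin{align}\label{eq:pod}
\sum_{u\subset[d]}a_u^p\,c^{|u|}\le\sum_{l=0}^\infty(l!)^{p-1}\Big(c\sum_{j\in\N}\beta_j^p\Big)^l<\infty\,.
\end{align}
We apply this with $c=1$ and $c=C_\lambda$ and use~\eqref{eq:main}.
\end{proof}

\noindent
Here the absence of logarithms in Theorem~\ref{thm:main} matters. With $c$ of order $\log n$, the series in~\eqref{eq:pod} grows faster than any power of $n$.

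\begin{remark}
The proof of Theorem~\ref{thm:main} uses about $e_u(\bz,\Delta)$ only the bound $b_\delta^{|u|}\rho_u^{\delta-1}$. The theorem therefore also holds with $e(\bz,\Delta)$ replaced by $\big(\sum_{u\ne\emptyset}\gamma_u\operatorname{disc}_u(\bz,\Delta)^2\big)^{1/2}$. This quantity dominates the weighted $L_2$ discrepancy, which is the worst-case error in the anchored Sobolev space of~\cite{SW98}.
\end{remark}

\begin{remark}\label{rem:sharp}
For $d\ge2$ the order $1/\varphi(n)$ in~\eqref{eq:moment} is exact, even for the zero shift. The function $f_0(x):=B_1(x_1)B_1(x_2)$ has integral zero and norm $\gamma_{\{1,2\}}^{-1/2}$. A proportion $1/\varphi(n)$ of all vectors has $z_1=z_2$, and for these $Q_{\bz}(f_0)=\frac1{12}+\frac1{6n^2}$. Hence $\E[e(\bz,0)^{2\lambda}]\ge(\gamma_{\{1,2\}}/144)^\lambda/\varphi(n)$.
\end{remark}

\section{Relation of $\emax$ to the shift-averaged error}\label{sec:relation}

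Generating vectors in practical use are mostly optimized for $\esh$. Trivially $\esh(\bz)\le\emax(\bz)$, and we now prove a converse. We assume that there is a constant $B\ge1$ with
\begin{align}\label{eq:submult}
\gamma_{v\cup v'}\le B^{|v|+|v'|}\,\gamma_v\,\gamma_{v'}\qquad\text{for all disjoint }v,v'\subset[d]\,,
\end{align}
and we write $\Sigma(c):=\sum_{u\subset[d]}\gamma_uc^{|u|}$ for $c>0$.

\begin{theorem}\label{thm:transfer}
Let the weights satisfy~\eqref{eq:submult}, let $0<\delta<1$, and put $c_\delta:=(2\pi^2Bb_\delta^2)^{1/\delta}$. Then, for all $n\ge2$ and all $\bz\in U_n^d$,
\begin{align*}
\emax(\bz)\le\Sigma(c_\delta)\,\esh(\bz)^{1-\delta}\,.
\end{align*}
\end{theorem}
\begin{proof}
As in Subsection~\ref{ssec:proof}, for every $u\ne\emptyset$ there is a non-empty $v\subset u$ with $\rho_u^{-2}\le P_{2,v}$. Proposition~\ref{prop:wce} and~\eqref{eq:submult} thus give
\begin{align*}
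\emax(\bz)^2&\le\sum_{\emptyset\ne v\subset[d]}P_{2,v}^{1-\delta}\sum_{v'\subset[d]\setminus v}\gamma_{v\cup v'}\,b_\delta^{2|v|+2|v'|}
\le\Sigma(Bb_\delta^2)\sum_{\emptyset\ne v\subset[d]}\gamma_v\,(Bb_\delta^2)^{|v|}P_{2,v}^{1-\delta}\,.
\end{align*}
By the choice of $c_\delta$, each term of the last sum is at most
\[
\big(\gamma_v\,c_\delta^{|v|}\big)^\delta\,\big(\gamma_v(2\pi^2)^{-|v|}P_{2,v}\big)^{1-\delta}\,.
\]
H\"older's inequality and~\eqref{eq:wcesh} now yield $\emax(\bz)^2\le\Sigma(Bb_\delta^2)\,\Sigma(c_\delta)^\delta\,\esh(\bz)^{2(1-\delta)}$. The claim follows because $1\le\Sigma(Bb_\delta^2)\le\Sigma(c_\delta)$.
\end{proof}

\noindent
The factor $\Sigma(c_\delta)$ is bounded independently of $d$ in both of the following cases.
\begin{itemize}
\item\textbf{Product weights.} Condition~\eqref{eq:submult} holds with $B=1$, and $\Sigma(c)\le\exp(c\sum_j\gamma_j)$. So it suffices that $\sum_j\gamma_j<\infty$.
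\item\textbf{POD weights.} Let $\gamma_u=(|u|!)^a\prod_{j\in u}\beta_j$ with $a\ge1$, and let $\sum_j\beta_j^q<\infty$ for some $0<q<1/a$. Since $(k+l)!\le2^{k+l}k!\,l!$, condition~\eqref{eq:submult} holds with $B=2^a$. As in~\eqref{eq:pod}, we have $\Sigma(c)^q\le\sum_l(l!)^{aq-1}(c^q\sum_j\beta_j^q)^l<\infty$.
\end{itemize}
In these cases, any construction that achieves $\esh(\bz)\lesssim n^{-\tau}$ uniformly in $d$ also achieves $\emax(\bz)\lesssim n^{-\tau+\eps}$ uniformly in $d$, for every $\eps>0$. This applies to the standard CBC vectors behind~\eqref{eq:shifted}, with no change of the weights or of the search criterion.

The next proposition shows that some loss is unavoidable. The example uses the known link between two-dimensional lattices and Dedekind sums, cf.~\cite{BTY13}.

\begin{prop}\label{prop:loss}
For fixed $d$ and fixed weights we have $\emax(\bz)\lesssim(\log n)^{d-1}\esh(\bz)$, uniformly in $\bz$. For $d=2$ there are infinitely many $n$ and vectors $\bz\in U_n^2$ with $e(\bz,0)\gtrsim(\log n)^{1/2}\esh(\bz)$.
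\end{prop}
\begin{proof}
We repeat the proof of Proposition~\ref{prop:wce} with the first bound in~\eqref{eq:tensor}. Since $\rho_{[d]}\le\rho_u\le n$, this gives $\emax(\bz)\lesssim(\log n)^{d-1}/\rho_{[d]}$. On the other hand, $\esh(\bz)\gtrsim1/\rho_{[d]}$ by~\eqref{eq:wcesh}.

For the second claim let $\bz=(1,a)$, where $a/n=[0;1,2,1,2,\ldots,1,2]$ is a reduced fraction with $2m$ partial quotients. Then $m\asymp\log n$. As the partial quotients are bounded, we have $\rho_{\{1,2\}}\asymp n$ and $P_{2,v}(\bz)\lesssim n^{-2}\log n$ for all $v$, see~\cite[Ch.~5]{Nie92}. Hence $\esh(\bz)\lesssim n^{-1}(\log n)^{1/2}$. The function $f_0$ from Remark~\ref{rem:sharp} satisfies $Q_{\bz}(f_0)=\frac1n\big(\frac14+\ds(a,n)\big)$ with the Dedekind sum $\ds(a,n)$. By~\eqref{eq:hickerson}, $12\,\ds(a,n)=-m+\mathcal O(1)$. Thus $e(\bz,0)\gtrsim n^{-1}\log n$ for large $m$.
\end{proof}

\section{The mean square error of unshifted rules}\label{sec:mean}

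We finally return to the quantity $\E[e(\bz,0)^2]$ studied in~\cite{KKS18,God25}. Its order $1/n$ for prime $n$ and $d\ge2$ already follows from Theorem~\ref{thm:main} and Remark~\ref{rem:sharp}. To describe the constant, we put for $s\ge2$
\begin{align*}
\kappa_s:=\frac{2^s-1+Z_s}{12^s}\qquad\text{with}\qquad Z_s:=\begin{cases}2\zeta(s)^2/\zeta(2s)&,\ s\text{ even}\,,\\0&,\ s\text{ odd}\,.\end{cases}
\end{align*}
In particular, $Z_2=5$ and $\kappa_2=\frac1{18}$. For comparison, $n$ independent uniform points have the mean square worst-case error $\frac1n\sum_{u\ne\emptyset}\gamma_u6^{-|u|}$. This follows from~\eqref{eq:wce}, which holds for any nodes, since $K$ has integral zero and $\int_0^1K(x,x)\dd x=\frac16$.

\begin{theorem}\label{thm:mean}
Let $n$ run through the odd primes. There are numbers $\omega_n$, depending only on $n$ and tending to $2$, such that for all $d$ and all weights
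\begin{align}\label{eq:meanupper}
\E\big[e(\bz,0)^2\big]\le\frac{\omega_n}n\sum_{|u|\ge2}\frac{\gamma_u}{6^{|u|}}+\frac1{n^2}\sum_{|u|\ge1}\frac{\gamma_u}{3^{|u|}}\,.
\end{align}
Further, for fixed $d$ and fixed weights,
\begin{align}\label{eq:meanlimit}
\lim_{n\to\infty}n\,\E\big[e(\bz,0)^2\big]=\sum_{|u|\ge2}\gamma_u\,\kappa_{|u|}\,.
\end{align}
For product weights, $n\,\E[e(\bz,0)^2]$ is bounded uniformly in $n$ and $d$ if and only if $\sum_j\gamma_j<\infty$.
\end{theorem}

\noindent
As in~\cite{KKS18}, we start by averaging~\eqref{eq:wce} in each coordinate. The resulting Dedekind sums are then handled through their moments, so that no bound for an individual sum is needed beyond the trivial one. We normalize them as
\[
\sigma_a:=\frac{12\,\ds(a,n)}{n-1}\quad(a\in U_n)\;,\qquad\text{and put}\qquad Y_s(n):=\sum_{a=2}^{n-1}\Big(\sigma_a-\frac1n\Big)^s\,.
\]
By~\eqref{eq:dedekind}, we have $\sigma_{n-a}=-\sigma_a$ and $|\sigma_a|\le\sigma_1=1-\frac2n$.

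\begin{lemma}\label{lem:formula}
Let $n$ be an odd prime and $s=|u|\ge1$. Then
\begin{align}\label{eq:formula}
\E\big[e_u(\bz,0)^2\big]=\frac1{3^sn^2}+\frac{n-1}{12^sn^2}\Big[\Big(2-\frac2n\Big)^s+2\Big(-\frac1n\Big)^s+Y_s(n)\Big]\,.
\end{align}
\end{lemma}
\begin{proof}
The components of $\bz$ vary independently. So~\eqref{eq:wce} gives
\[
\E\big[e_u(\bz,0)^2\big]=\frac1{n^2}\sum_{k,k'=0}^{n-1}\mu(k,k')^s\quad\text{with}\quad\mu(k,k'):=\frac1{n-1}\sum_{z=1}^{n-1}K\Big(\Big\{\frac{kz}n\Big\},\Big\{\frac{k'z}n\Big\}\Big)\,.
\]
We have $B_2(|x-y|)=B_2(\{x-y\})$ for $x,y\in[0,1)$, and $\sum_{z=0}^{n-1}B_2(z/n)=\frac1{6n}$. The first summand in~\eqref{eq:kernel} hence contributes $\frac1{12}$ to $\mu(k,k')$ if $k=k'$, and $-\frac1{12n}$ otherwise. The second summand contributes $\frac14$ if $k=k'=0$, and nothing if exactly one of $k,k'$ is zero. If both are non-zero and $k'\equiv ak\pmod n$, it contributes $\sigma_a/12$. Altogether,
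\[
12\,\mu(k,k')=\begin{cases}4&,\ k=k'=0\,,\\-\frac1n&,\ \text{exactly one of $k,k'$ is zero}\,,\\2-\frac2n&,\ k=k'\ne0\,,\\\sigma_a-\frac1n&,\ k\ne0,\ k'\equiv ak\ (\mathrm{mod}\ n),\ 2\le a\le n-1\,.\end{cases}
\]
The first three cases occur $1$, $2(n-1)$, and $n-1$ times, respectively. The last one occurs $n-1$ times for each $a$.
\end{proof}

\begin{lemma}\label{lem:Y}
We have $Y_1(n)=-2+\frac4n$. For $s\ge2$ we have $|Y_s(n)|\le Y_2(n)$, and $Y_s(n)\to Z_s-1$ as $n\to\infty$ through the primes.
\end{lemma}
\begin{proof}
By antisymmetry, $\sum_{a=1}^{n-1}\sigma_a^s=0$ for odd $s$. In particular, $Y_1(n)=-\sigma_1-\frac{n-2}n=-2+\frac4n$. The inequality follows from $|\sigma_a|+\frac1n\le1$.

For even $s$, Theorem~\ref{thm:cfks} gives $\sum_{a=1}^{n-1}\sigma_a^s\to Z_s$. Since $\sigma_1\to1$, we get $\sum_{a=2}^{n-1}\sigma_a^s\to Z_s-1$ for every $s\ge2$. Finally, by the mean value theorem and the Cauchy--Schwarz inequality,
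\begin{gather*}
\Big|Y_s(n)-\sum_{a=2}^{n-1}\sigma_a^s\Big|\le\frac sn\sum_{a=2}^{n-1}\Big(|\sigma_a|+\frac1n\Big)\le\frac s{\sqrt n}\Big(\sum_{a=1}^{n-1}\sigma_a^2\Big)^{1/2}+\frac sn\longrightarrow0\,.\qedhere
\end{gather*}
\end{proof}

\noindent
It remains to put the two lemmas together.

\begin{proof}[\bf Proof of Theorem~\ref{thm:mean}]
By Lemma~\ref{lem:Y}, the square bracket in~\eqref{eq:formula} vanishes for $s=1$. For $s\ge2$ it tends to $2^s-1+Z_s$, which proves~\eqref{eq:meanlimit}. For $s\ge2$ it is also at most
\[
2^s+2n^{-2}+Y_2(n)\le2^s\omega_n\;,\qquad\text{where }\omega_n:=1+\tfrac14\big(Y_2(n)+2n^{-2}\big)\,.
\]
Since $Y_2(n)\to4$, we have $\omega_n\to2$, and~\eqref{eq:meanupper} follows.

For product weights both sums in~\eqref{eq:meanupper} are at most $\exp(\sum_j\gamma_j)$. Conversely, if $n\,\E[e(\bz,0)^2]\le C$ for all $n$ and $d$, then~\eqref{eq:meanlimit} and $\kappa_s>0$ give $\gamma_1\sum_{j=2}^d\gamma_j\le18\,C$ for all $d$.
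\end{proof}

\appendix

\section{Some background on the sawtooth function}

We state here the results on $\psi(x)=\{x\}-\frac12$ that were used above.

\subsection{Vaaler's approximation}

For $H\in\N_0$ let $F_H(x):=\sum_{|h|\le H}\big(1-\frac{|h|}{H+1}\big)\exp(2\pi\ii hx)$ be the Fej\'er kernel. It is non-negative and has integral $1$ over a period.

\begin{theorem}[{\cite[Thm.~18]{Vaa85}}]\label{thm:vaaler}
For every $H\in\N_0$ there is a real trigonometric polynomial $\psi_H$ of degree at most $H$ and with mean value zero such that
\[
|\psi(x)-\psi_H(x)|\le\frac{F_H(x)}{2H+2}\qquad\text{for all }x\in\R\,.
\]
\end{theorem}

\noindent
In~\cite{Vaa85} the sawtooth function is set to zero at the integers. The inequality for our right-continuous version follows by taking limits from the right. For $H=0$ one takes $\psi_0=0$.

\subsection{Dedekind sums}

For $a\in U_n$ the Dedekind sum is $\ds(a,n):=\sum_{k=1}^{n-1}\psi(k/n)\,\psi(ak/n)$. A direct calculation and the Cauchy--Schwarz inequality show that
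\begin{align}\label{eq:dedekind}
\ds(n-a,n)=-\ds(a,n)\qquad\text{and}\qquad|\ds(a,n)|\le\ds(1,n)=\frac{(n-1)(n-2)}{12n}\,.
\end{align}
If $a/n=[0;a_1,\ldots,a_l]$, then a formula of Barkan, Hickerson, and Knuth, see~\cite{Hic77}, gives
\begin{align}\label{eq:hickerson}
12\,\ds(a,n)=\sum_{i=1}^l(-1)^{i+1}a_i+\mathcal O(1)
\end{align}
with an absolute implied constant. The even moments were determined by Conrey, Fransen, Klein, and Scott.

\begin{theorem}[{\cite{CFKS96}}]\label{thm:cfks}
Let $s\ge2$ be a fixed even integer. As $n\to\infty$ through the primes,
\[
\sum_{a=1}^{n-1}\ds(a,n)^s=\big(1+o(1)\big)\,\frac{2\zeta(s)^2}{\zeta(2s)}\Big(\frac n{12}\Big)^s\,.
\]
\end{theorem}

\end{document}
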